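\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Zero surgeries on null-homotopic knots:\\ from incompressibility to minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study Ni's conjecture that null-homotopic knots have Property G. Its first half predicts that a minimal genus Seifert surface still has minimal genus after it is capped off in the zero surgery. For knots in rational homology spheres, we reduce this to a statement about spheres and disks: if the zero surgery is irreducible and no incompressible Seifert surface compresses in it, then the genus does not drop. The same holds for every null-homologous knot $K$ in such a manifold $Y$ with $H_2(\pi_1(Y)/\ncl{K};\Q)=0$. The main tool is a version of the loop theorem for subgroups generated by a norm-minimizing boundary surface and one further element. We do not prove the conjecture in full.
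\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of results}
Suppose $K$ is a null-homologous knot in a closed oriented $3$-manifold $Y$, and $Y_0$ is the result of the zero surgery along $K$. Every Seifert surface $F$ of $K$ caps off to a closed non-separating surface $\wh F\subset Y_0$. When $Y=S^3$, Gabai \cite{Ga3} proved that $\wh F$ has minimal genus if $F$ does, and that $Y_0$ fibers over the circle only if $K$ is fibered. Ni \cite{Ni2} named these two conclusions {\it Property G}. We write (G1) for the first and (G2) for the second. When $Y$ is a rational homology sphere, (G1) says that every closed connected non-separating surface in $Y_0$ has genus at least $g(K)$.

Property G fails for general null-homologous knots, but Ni expects the following; see \cite{Ni2,Ni3,Ni4}. The part concerning (G2) goes back to a question of Boileau \cite[Problem 1.80C]{Ki}.

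\begin{conj}[Ni]\label{conj_G}
Every null-homotopic knot has Property G.
\end{conj}

Lackenby \cite{La} and Ni \cite{Ni1} treated the corresponding problems for homology classes that can be represented away from the knot, which excludes the class of $\wh F$. For that class, Floer homology gives Property G in L-spaces and for knots with irreducible exterior in manifolds containing a non-separating sphere; see \cite{Ni2,Ni4}. It also gives Property G in rational homology spheres when a suitable $4$-genus of $K$ is smaller than $g(K)$ \cite{Ni4}. For a general null-homotopic knot, Hom and Lidman \cite{HL} and Ni \cite{Ni3} showed that the zero surgery does not create a non-separating sphere.

An incompressible surface need not have minimal genus. So, a priori, the genus could drop under the zero surgery without any sphere or disk appearing. Our main theorem rules this out.

\begin{thm}\label{thm_main}
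Suppose $Y$ is a rational homology sphere and $K\subset Y$ is a null-homologous knot such that
\begin{equation}\label{eq_H2}
H_2(\pi_1(Y)/\ncl{K};\Q)=0.
\end{equation}
Let $F$ be a minimal genus Seifert surface of $K$. Suppose further that the following is true.

(1) The manifold $Y_0$ is irreducible.

(2) The surface $F$, and every incompressible Seifert surface disjoint from $F$, caps off to an incompressible surface in $Y_0$.

Then every closed connected non-separating surface in $Y_0$ has genus at least $g(K)$.
\end{thm}

If $K$ is null-homotopic, then the group in (\ref{eq_H2}) is $H_2(\pi_1(Y);\Q)$, which is a quotient of $H_2(Y;\Q)=0$. Condition (\ref{eq_H2}) also holds if $K$ normally generates $\pi_1(Y)$. Thus we have the following.

\begin{cor}\label{cor_null}
Suppose $K$ is a null-homotopic knot in a rational homology sphere, and $K$ does not satisfy (G1). Then either $Y_0$ is reducible, or some incompressible Seifert surface of $K$ compresses in $Y_0$.
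\end{cor}

A non-separating surface of minimal genus in an irreducible manifold is incompressible. So in the next situation the criterion is also necessary.

\begin{cor}
Suppose $K$ is a null-homotopic knot in a rational homology sphere, $Y_0$ is irreducible, and $K$ has only one incompressible Seifert surface $F$ up to isotopy. Then $K$ satisfies (G1) if and only if $\wh F$ is incompressible.
\end{cor}

These results fall short of Conjecture \ref{conj_G}. We have not been able to remove hypotheses (1) and (2), and we prove nothing about (G2). The remaining difficulty is discussed in Subsection \ref{subsec_remains}.

The proof uses the following theorem, which is not specific to knots.

\begin{thm}\label{thm_loop}
Suppose $W$ is a compact connected oriented irreducible $3$-manifold, and $\Sigma\neq\partial W$ is a component of $\partial W$ that has positive genus and minimizes the Thurston norm in its homology class. Pick a base point on $\Sigma$ and an element $b\in\pi_1(W)$. Suppose the homomorphism
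$$\pi_1(\Sigma)*\Z\to\pi_1(W)$$
that sends the generator of $\Z$ to $b$ is not injective. Then there is a compact connected $3$-dimensional submanifold $R\subset W$, with $R\cap\partial W=\Sigma$, such that the following is true.

(1) The surface $\partial R\setminus\Sigma$ has no sphere components and has the same Euler characteristic as $\Sigma$.

(2) The element $b$ lies in the image of $\pi_1(R)$.
\end{thm}

\subsection{Outline of the proof}
Let $K^*\subset Y_0$ be the dual knot. The space $Y_0\cup_{K^*}D^2$ has fundamental group $\pi_1(Y)/\ncl{K}$ and second Betti number one. Hence (\ref{eq_H2}) forces its second homotopy group to be non-zero. We play this against a drop in the genus.

If the genus drops, then $Y_0$ cut along $\wh F$ contains a surface of smaller genus that separates the two boundary components. Let $R$ be a maximal region bounded by two such surfaces of least genus. The dual knot runs from one boundary component to the other. Either it does so, up to homotopy, without ever going back across $R$, or it crosses $R$ back and forth at least three times.

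In the second case, the class of $K^*$ has the shape of the relators in Klyachko's solution of the Kervaire conjecture for torsion-free groups \cite{Kl}. His method needs the returning arcs to be free over $\pi_1(R)$; see Fenn and Rourke \cite{FR}. We deduce this freeness from Theorem \ref{thm_loop} in Section \ref{sec_free}. The proof of that theorem is a tower of double covers in the tradition of Papakyriakopoulos. Related combinations of towers and mod $2$ homology appear in Shalen and Wagreich \cite{SW} and in Agol, Culler and Shalen \cite{ACS}. In Section \ref{sec_cell} we then show that the second homotopy group vanishes, which is a contradiction. The count used there is Klyachko's car argument, rewritten in terms of weights. Forester and Rourke \cite{FoR} applied that argument to second homotopy groups, and Chen \cite{Ch} recast it as a linear inequality.

In the first case, we find a new incompressible Seifert surface whose fundamental group is carried by $R$. It cuts off a smaller region in which the genus still drops. By Haken finiteness this cannot go on forever. This step is carried out in Section \ref{sec_zero}.

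\section{Preliminaries}
\subsection{Surfaces and groups}
All $3$-manifolds and surfaces are oriented. Surfaces in $3$-manifolds are embedded unless we speak of a map, and an incompressible surface has no sphere components. For a closed surface $Z$, let $\chi_-(Z)$ be the sum of $-\chi$ over the components of $Z$ that are not spheres. The Thurston norm is denoted by $x$. We use freely that finite covers of irreducible manifolds are irreducible \cite{MSY}, and that a compact irreducible manifold with infinite fundamental group is aspherical.

\begin{thm}[Gabai {\cite[Corollary 6.18]{Ga1}}]\label{thm_singular}
Suppose $f:Z\to W$ is a map from a closed surface to a compact $3$-manifold. Then $\chi_-(Z)\geq x(f_*[Z])$.
\end{thm}

\begin{thm}[Haken; see {\cite[Chapter III]{Ja1}}]\label{thm_haken}
For a compact irreducible $3$-manifold $W$, there is a number $c$ with the following property. Any collection of disjoint incompressible and boundary-incompressible surfaces cuts $W$ into pieces, all but at most $c$ of which are product regions between two of the surfaces.
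\end{thm}

\begin{thm}[Freedman, Hass and Scott \cite{FHS}, Waldhausen \cite{Wa}]\label{thm_disjoint}
Suppose $S$ and $S'$ are closed connected incompressible surfaces in the interior of a compact irreducible $3$-manifold. If $S'$ is homotopic to a map whose image misses $S$, then $S$ is isotopic to a surface disjoint from $S'$.
\end{thm}

\begin{thm}[Stallings \cite{St}]\label{thm_stallings}
Suppose a homomorphism $G\to G'$ induces an isomorphism on $H_1(-;\F)$ and a surjection on $H_2(-;\F)$. If $G$ is residually a finite $2$-group, then the homomorphism is injective.
\end{thm}

We will apply Theorem \ref{thm_stallings} to $G=\pi_1(\Sigma)*\Z$ for a closed surface $\Sigma$. This group is residually a finite $2$-group. Indeed, $\pi_1(\Sigma)$ is residually free \cite{Ba}, and a free product of residually finite $2$-groups is again such a group \cite{Gr}.

\subsection{Blocks}\label{subsec_blocks}
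In this subsection, $Y$ is a rational homology sphere, $K\subset Y$ is a null-homologous knot of genus $g$, and $Y_0$ is irreducible. Note that $b_1(Y_0)=1$ and $g\geq1$. Let $X$ be the exterior of $K$. Since $K^*$ has infinite order in $H_1(Y_0)$, it does not lie in a ball, so $X$ is irreducible. We view Seifert surfaces as properly embedded in $X$. Each capped off Seifert surface meets $K^*$ transversely at one point.

\begin{defn}
A {\it block} is a connected submanifold $M\subset X$ with
$$\partial M=F^-\cup\gamma\cup F^+,$$
where $F^\pm$ are disjoint incompressible Seifert surfaces and $\gamma\subset\partial X$ is an annulus. Its {\it filling} is the submanifold $W\subset Y_0$ obtained by attaching a $2$-handle along $\gamma$. Thus $\partial W=\wh F^-\cup\wh F^+$, and $K^*\cap W$ is the cocore of the handle.

A {\it cross-section} of $W$ is a closed connected surface in the interior of $W$ that separates $\wh F^-$ from $\wh F^+$. The block is called {\it deficient} if $W$ has a cross-section of genus less than $g$.
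\end{defn}

\begin{lem}\label{lem_separate}
Every closed connected surface in the interior of $W$ separates $W$. It is a cross-section if and only if its algebraic intersection number with $K^*$ is non-zero.
\end{lem}

\begin{proof}
Suppose $S$ does not separate $W$. Then some loop in the interior of $W$ meets $S$ once. This loop misses $\wh F^-$, so $[S]$ and $[\wh F^-]$ are linearly independent. This contradicts $b_1(Y_0)=1$. The second statement follows from the first.
\end{proof}

The next lemma is proved by the usual exchange argument in the infinite cyclic cover; compare Kakimizu \cite{Ka}.

\begin{lem}\label{lem_first_block}
Suppose $F$ is a Seifert surface of genus $g$ such that $\wh F$ is incompressible, and $Y_0$ contains a closed connected non-separating surface of genus less than $g$. Then $X$ cut along $F$ is a deficient block.
\end{lem}

\begin{proof}
Let $\wt Y_0$ be the infinite cyclic cover of $Y_0$, and let $F_j$, $j\in\Z$, be the consecutive lifts of $\wh F$. Call a closed surface $S\subset \wt Y_0$ a {\it level} if it bounds a region $E$ that contains a neighborhood of the negative end and misses a neighborhood of the positive end. We consider levels that have no sphere components and satisfy $\chi(S)>\chi(\wh F)$. A lift of the given surface is one. Choose such a level lying strictly between $F_a$ and $F_b$, with $b-a$ as small as possible.

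The region between $F_a$ and $F_b$ is irreducible. Compress $S$ in this region. Whenever a sphere appears, discard it together with any components inside the ball that it bounds. This does not decrease $\chi(S)$, so we can assume that $S$ is incompressible.

Suppose $b-a\geq2$. Isotope $S$ so that no circle of $S\cap F_{a+1}$ bounds a disk in either surface. Let $E'$ be the region below $F_{a+1}$. The boundaries of $E\cap E'$ and $E\cup E'$ are levels without sphere components, and their Euler characteristics add up to $\chi(S)+\chi(\wh F)$. Hence one of them has Euler characteristic greater than $\chi(\wh F)$. After a small isotopy, it lies strictly between $F_a$ and $F_{a+1}$, or strictly between $F_{a+1}$ and $F_b$. This contradicts the choice of $b-a$.

Thus $b-a=1$, and $S$ lies in a copy of the filling of $X$ cut along $F$. By Lemma \ref{lem_separate}, some component of $S$ is a cross-section. Its Euler characteristic is at least $\chi(S)$, so its genus is less than $g$.
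\end{proof}

\section{Freely closed subgroups}\label{sec_free}
\subsection{A tower argument}
In this subsection we prove Theorem \ref{thm_loop}. Note that $[\Sigma]\neq0$ in $H_2(W)$, because $\Sigma\neq\partial W$. Let $L$ be the complex obtained from $\Sigma\vee S^1$ by attaching a $2$-cell along a non-trivial element of the kernel of $\pi_1(\Sigma)*\Z\to\pi_1(W)$. There is a simplicial map $f:L\to W$ that is the identity on $\Sigma$, sends the circle to a loop representing $b$, and sends $L\setminus\Sigma$ into the interior of $W$.

We start with an observation. Suppose $V$ is a compact connected submanifold of an irreducible manifold. If a sphere in $V$ does not bound a ball in $V$, we add to $V$ the ball that it bounds in the larger manifold. This reduces the number of boundary components, and the fundamental group of the old submanifold surjects onto that of the new one. After finitely many steps we reach an irreducible submanifold $V^+\supset V$ such that $\pi_1(V)\to\pi_1(V^+)$ is onto.

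Let $f_0=f$ and $U_0=V_0^+$, where $V_0$ is a regular neighborhood of $f_0(L)$ in $W$. Suppose $f_j:L\to U_j$ has been constructed, and $H_1(L;\F)\to H_1(U_j;\F)$ is not onto. Then $f_j$ lifts to a map $f_{j+1}$ into a connected double cover $\wt U_j$ of $U_j$. We let $U_{j+1}=V_{j+1}^+$, where $V_{j+1}$ is a regular neighborhood of $f_{j+1}(L)$ in $\wt U_j$.

The cover is connected over $f_j(L)$, so the simplicial surjection $f_{j+1}(L)\to f_j(L)$ is not injective. The number of simplices of $f_j(L)$ is at most that of $L$. Hence the process stops at some $U_N$ for which $H_1(L;\F)\to H_1(U_N;\F)$ is onto.

Each $U_j$ and $\wt U_j$ is irreducible. It has a boundary component identified with $\Sigma$ by the lift of $f$, and it maps to $W$ by a map that is the identity on $\Sigma$. We write $b$ for the class of the lifted circle in each of these manifolds.

\begin{defn}
Let $U$ be one of these manifolds. A {\it good region} in $U$ is a compact connected $3$-dimensional submanifold $R$, with $R\cap\partial U=\Sigma$, such that the following is true.

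(1) The surface $Z=\partial R\setminus\Sigma$ has no sphere components, and $\chi(Z)\geq\chi(\Sigma)$.

(2) The element $b$ lies in the image of $\pi_1(R)\to\pi_1(U)$.
\end{defn}

\begin{lem}\label{lem_top}
The manifold $U_N$ contains a good region.
\end{lem}

\begin{proof}
Write $U=U_N$, and take homology with coefficients in $\F$. The surface $\Sigma$ is not all of $\partial U$, since it is homologically non-trivial in $W$. Hence $H_3(U,\Sigma)=0$. The map $H_1(\Sigma\vee S^1)\to H_1(U)$ is onto, so $H_1(U,\Sigma)$ is generated by the class of $b$.

Suppose $\chi(U)<\chi(\Sigma)$. Then $H_1(U,\Sigma)=\F$ and $H_2(U,\Sigma)=0$, and so $\Sigma\vee S^1\to U$ induces an isomorphism on homology. Since $H_2(U)$ surjects onto $H_2(\pi_1(U))$, Theorem \ref{thm_stallings} shows that $\pi_1(\Sigma)*\Z\to\pi_1(U)$ is injective. This is impossible, because the map extends over $L$.

Thus $\chi(U)\geq\chi(\Sigma)$, and
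$$\chi(\partial U\setminus\Sigma)=2\chi(U)-\chi(\Sigma)\geq\chi(\Sigma).$$
There is no sphere in $\partial U$, since $U$ is irreducible and is not a ball. We obtain a good region by removing a collar of $\partial U\setminus\Sigma$ from $U$.
\end{proof}

\begin{lem}\label{lem_descent}
If $U_{j+1}$ contains a good region, then so does $U_j$.
\end{lem}

\begin{proof}
A good region $R$ in $U_{j+1}$ is also a good region in $\wt U=\wt U_j$. Let $\tau$ be the covering involution.

We first arrange that $Z=\partial R\setminus\Sigma$ is incompressible. The surface $Z$ maps to $W$ and represents $\pm[\Sigma]$. Compressing a component of genus at least two would give a surface mapping to $W$ in the same class, with $\chi_-$ smaller than $\chi_-(\Sigma)$. Theorem \ref{thm_singular} rules this out. A compressible torus component bounds a compact submanifold $V$ of the interior of $\wt U$, by irreducibility. Since $R$ is connected and contains $\Sigma$, it lies outside $V$. Then $R\cup V$ is a good region with fewer boundary components. So we can assume that $Z$ is incompressible.

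Next, isotope $R$, keeping $\partial\wt U$ fixed, so that $Z$ and $\tau Z$ are transverse and meet in as few circles as possible. We claim that none of these circles bounds a disk in $Z$ or in $\tau Z$. Otherwise, by symmetry, there is a disk $\Delta\subset\tau Z$ with $\Delta\cap Z=\partial\Delta=c$. The circle $c$ also bounds a disk $\Delta'\subset Z$, and $\Delta\cup\Delta'$ bounds a ball. The interior of this ball misses $Z$, because $Z$ is incompressible.

If $\tau c=c$, then $\tau\Delta=\Delta'$. The ball is then invariant under $\tau$, which is impossible since $\tau$ has no fixed points. If $\tau c\neq c$, then $\Delta\cap\tau\Delta=\emptyset$. Push $\Delta'$ across the ball to a parallel copy $\Delta_1$ of $\Delta$, and call the new surface $Z_1$. The disk $\Delta_1$ misses both $\tau Z$ and $\tau\Delta_1$. Hence $Z_1\cap\tau Z_1$ is contained in $(Z\cap\tau Z)\setminus c$, contradicting minimality. This proves the claim.

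Now cut $Z$ and $\tau Z$ along their intersection. None of the resulting pieces is a disk or a sphere. Each piece lies in exactly one of the two closed surfaces
$$Z_\cup=\partial(R\cup\tau R)\setminus(\Sigma\cup\tau\Sigma)\quad{\rm and}\quad Z_\cap=\partial(R\cap\tau R).$$
Therefore $Z_\cup$ has no sphere components, $\chi(Z_\cap)\leq0$, and
$$\chi(Z_\cup)=2\chi(Z)-\chi(Z_\cap)\geq2\chi(\Sigma).$$
The quotient $(R\cup\tau R)/\tau$ is connected and carries $b$, since it is the image of $R$. Its boundary is $\Sigma\cup(Z_\cup/\tau)$. Hence it is a good region in $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_loop}]
By Lemmas \ref{lem_top} and \ref{lem_descent}, there is a good region $R$ in $U_0\subset W$. The surface $\partial R\setminus\Sigma$ is homologous to $\pm\Sigma$ and has no sphere components. Since $\Sigma$ minimizes the norm, the inequality $\chi(\partial R\setminus\Sigma)\geq\chi(\Sigma)$ is an equality.
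\end{proof}

\subsection{Amalgamated products}
\begin{defn}
A subgroup $H$ of a group $G$ is {\it freely closed} if, for every $y\in G\setminus H$, the homomorphism $H*\Z\to G$ that sends the generator of $\Z$ to $y$ is injective.
\end{defn}

In the terminology of \cite{FR}, this says that every element outside $H$ is free relative to $H$.

\begin{lem}\label{lem_amalgam}
Suppose $S$ is a freely closed subgroup of $A_0$, and is also a subgroup of a torsion-free group $H$. Then $H$ is freely closed in $G=A_0*_SH$.
\end{lem}

\begin{proof}
The group $A_0$ is torsion-free, and hence so is $G$. For $a\in A_0\setminus S$, we have $\langle S,a\rangle=S*\langle a\rangle$. Therefore $aSa^{-1}\cap S=1$, and
\begin{equation}\label{eq_one_letter}
\langle H,a\rangle=H*_S(S*\langle a\rangle)=H*\langle a\rangle.
\end{equation}

Let $y\in G\setminus H$. We are free to multiply $y$ on either side by elements of $H$. So we can assume that
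$$y=a_1h_1a_2\cdots h_{k-1}a_k,\qquad a_i\in A_0\setminus S,\quad h_i\in H\setminus S.$$
If $k=1$, we are done by (\ref{eq_one_letter}). Suppose $k\geq2$. Consider a reduced word in $H*\Z$ that involves the generator of $\Z$, and substitute $y$ for the generator. We show that the result is non-trivial in $G$.

{\bf Case 1.} Suppose $a_kSa_1\cap S=\emptyset$. Between consecutive occurrences of $y^{\pm1}$ we see one of the expressions
$$(a_kha_1)^{\pm1},\qquad a_kha_k^{-1},\qquad a_1^{-1}ha_1,$$
with $h\in H$, and with $h\neq1$ in the last two. If $h\notin S$, the expression is reduced. If $h\in S$, it is a single element of $A_0\setminus S$. Since $k\geq2$, any two of these expressions are separated by a letter of $H\setminus S$. So we obtain a reduced word in the amalgamated product that contains a letter of $A_0\setminus S$, and it is non-trivial.

{\bf Case 2.} Suppose $a_kSa_1\cap S\neq\emptyset$. After multiplying $y$ on the right by an element of $S$, we have $y=aua^{-1}$. Here $a=a_1$, and $u$ has a reduced form that begins and ends with letters of $H\setminus S$.

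We claim that, for $j\neq0$, either $u^j\in H\setminus\{1\}$, or $u^j$ also has a reduced form that begins and ends with letters of $H\setminus S$. In the Bass--Serre tree, let $v$ be the vertex with stabilizer $H$, and let $e$ be the edge at $v$ with stabilizer $S$. The reduced form of an element $z\notin H$ begins with a letter of $H\setminus S$ exactly when the geodesic $[v,zv]$ does not begin with $e$. Suppose $u^jv\neq v$. If $u$ is hyperbolic, then $[v,u^jv]$ begins with the same edge as $[v,uv]$ or $[v,u^{-1}v]$. If $u$ is elliptic, then $[v,u^jv]$ and $[v,uv]$ both begin with the first edge of the path from $v$ to the fixed set of $u$. Applying this to $j$ and $-j$ proves the claim.

Now write each power $y^j$ in our word as $au^ja^{-1}$, and cut the word at those factors $u^j$ that do not lie in $H$. The remaining segments are reduced words in $H*\langle a\rangle$ that involve $a$. If there are no cuts, we are done by (\ref{eq_one_letter}). Otherwise, a segment that precedes a cut ends with $a$, and a segment that follows a cut begins with $a^{-1}$. By (\ref{eq_one_letter}), the reduced form of each segment in $G$ has a letter of $A_0\setminus S$ next to each cut. By the claim, the concatenation of all the reduced forms is reduced. So the word is non-trivial.
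\end{proof}

\subsection{The middle of a deficient block}\label{subsec_middle}
We return to the setting of Subsection \ref{subsec_blocks}. Suppose $M$ is a deficient block with filling $W$, and $\wh F^\pm$ are incompressible in $Y_0$. Then $W$ is irreducible. Let $h$ be the least genus of a cross-section of $W$. We have $1\leq h<g$, while $\wh F^\pm$ have genus at least $g$. By Lemma \ref{lem_separate}, every cross-section of genus $h$ is incompressible.

By Theorem \ref{thm_haken}, there is a maximal collection of disjoint cross-sections of genus $h$ in which no two consecutive ones cobound a product. Let $\Sigma_-$ be the one closest to $\wh F^-$, and let $\Sigma_+$ be the one closest to $\wh F^+$. They give a decomposition
$$W=W_-\cup_{\Sigma_-}R\cup_{\Sigma_+}W_+,\qquad\partial W_\pm=\Sigma_\pm\cup\wh F^\pm.$$
If $\Sigma_-=\Sigma_+$, then $R$ is this surface. Pick a base point in $R$, and write
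$$H=\pi_1(R),\qquad A=\pi_1(W_-\cup R),\qquad B=\pi_1(R\cup W_+).$$
Then $\pi_1(W)=A*_HB$.

\begin{prop}\label{prop_closed}
The subgroup $H$ is freely closed in $A$ and in $B$.
\end{prop}

\begin{proof}
We give the argument for $A$. The group $H$ is torsion-free, since $R$ is aspherical. By Lemma \ref{lem_amalgam}, it is enough to show that $\pi_1(\Sigma_-)$ is freely closed in $\pi_1(W_-)$.

Any surface in $W_-$ homologous to $\Sigma_-$ has a component that is a cross-section. So $\Sigma_-$ minimizes the norm in $W_-$. Suppose $b\in\pi_1(W_-)$ is not free relative to $\pi_1(\Sigma_-)$, and let $R'\subset W_-$ be the submanifold given by Theorem \ref{thm_loop}. Some component $\Sigma'$ of $\partial R'\setminus\Sigma_-$ is a cross-section. We have $\chi(\Sigma')\geq\chi(\Sigma_-)$, so $\Sigma'$ has genus $h$. By the maximality of our collection, $\Sigma'$ and $\Sigma_-$ cobound a product. This product contains $R'$, and so $b\in\pi_1(\Sigma_-)$.
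\end{proof}

\section{Attaching a disk along the dual knot}\label{sec_cell}
\subsection{The crossing number}
We keep the setting of Subsection \ref{subsec_middle}. It is convenient to replace $W$ by the space
$$\mathcal W=(W_-\cup R)\ \cup\ (R\times[-1,1])\ \cup\ (R\cup W_+).$$
Here the three terms are taken to be disjoint, and $R\times\{\pm1\}$ are then glued to the copies of $R$ in the outer two. Collapsing the interval gives a homotopy equivalence $\mathcal W\to W$ relative to $\partial W$. Let $C$ be the closure of $Y_0\setminus W$, and let $\mathcal Y=\mathcal W\cup C$. This space is homotopy equivalent to $Y_0$, and so it is aspherical.

We call $\wh F^-$, $R\times\{0\}$ and $\wh F^+$ the {\it walls}. They have product neighborhoods, and they cut $\mathcal Y$ into three {\it chambers}, with fundamental groups $A$, $B$ and $\pi_1(C)$. All walls and chambers are $\pi_1$-injective.

\begin{defn}
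The arc $K^*\cap W$ determines a homotopy class of paths in $\mathcal W$ from $\wh F^-$ to $\wh F^+$, relative to their end points. The {\it crossing number} $n$ is the least number of times that a path in this class crosses $R\times\{0\}$. It is odd.
\end{defn}

\begin{prop}\label{prop_pi2}
If $n\geq3$, then $\pi_2(Y_0\cup_{K^*}D^2)=0$.
\end{prop}

The rest of this section is the proof. Represent $K^*$ by a loop
$$w=w_0w_1\cdots w_nw_*$$
in $\mathcal Y$ that crosses the walls at points $p_0,\dots,p_{n+1}$. Here $p_0\in\wh F^-$, $p_{n+1}\in\wh F^+$, and the other crossings are on $R\times\{0\}$. The path $w_i$ runs from $p_i$ to $p_{i+1}$. It lies in the chamber of $A$ for even $i$, and in the chamber of $B$ for odd $i$. The path $w_*$ lies in $C$.

We regard the $p_i$ as distinct points of the parameter circle, but we arrange that $p_1,\dots,p_n$ all map to the base point. Then, for $1\leq i\leq n-1$, the path $w_i$ is an element of $A$ or $B$. It does not lie in $H$, by the minimality of $n$.

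\subsection{Spherical diagrams}
Suppose $\pi_2(\mathcal Y\cup_wD^2)\neq0$. Take a map $S^2\to\mathcal Y\cup_wD^2$ that is not null-homotopic. We can assume that finitely many disjoint disks, called {\it vertices}, map homeomorphically onto $D^2$, and that the rest of $S^2$ maps into $\mathcal Y$ transversely to the walls. Choose such a map with the fewest vertices. There is at least one, since $\mathcal Y$ is aspherical.

The preimage of the walls consists of circles, which we ignore, and arcs, which we call {\it edges}. Each vertex is incident to one end of an edge at each of $p_0,\dots,p_{n+1}$. Choose an innermost connected component $\Gamma$ of the resulting graph. Then all faces of $\Gamma$, except at most one, contain no vertices. We call these faces {\it inner}.

The boundary of a face is a cyclic sequence of {\it corners}, each labeled by some $w_i$ or by $w_*$, alternating with {\it sides} of edges. All of it lies in one chamber. For an inner face, the boundary is null-homotopic in $\mathcal Y$, and hence in its chamber.

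Each vertex has a sign, according to whether its boundary reads $w$ or $w^{-1}$. Its corners inherit this sign. If both ends of an edge are at the same $p_i$, then the two vertices have opposite signs. Otherwise, one side of the edge would join corners lying on different sides of the wall. In particular, every edge on $\wh F^\pm$ joins vertices of opposite signs.

\begin{lem}\label{lem_no_constant}
Let $1\leq i\leq n-1$. There is no inner face all of whose corners are labeled $w_i$.
\end{lem}

\begin{proof}
An edge with both ends at the same $p_j$, $1\leq j\leq n$, represents a non-trivial element of $H$. If not, we could shrink its image to a point and cancel the two vertices. Since $\pi_2(\mathcal Y)=0$, this would give a homotopic map with fewer vertices.

A face as in the statement gives a relation
$$w_i^{\epsilon_1}h_1w_i^{\epsilon_2}h_2\cdots w_i^{\epsilon_r}h_r=1$$
in $A$ or $B$, with $r\geq1$, $\epsilon_l=\pm1$ and $h_l\in H$. When $\epsilon_l=-\epsilon_{l+1}$, the edge between the two corners has both ends at $p_i$ or both ends at $p_{i+1}$, so $h_l\neq1$. Hence the left hand side comes from a non-trivial element of $H*\Z$. This contradicts Proposition \ref{prop_closed}.
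\end{proof}

\subsection{The weights}
We assign a weight to each side of each edge of $\Gamma$, as follows.

(1) An edge on $\wh F^\pm$ has weight $\frac12$ on the side facing $C$, and weight $-\frac12$ on the other side.

(2) An edge on $R\times\{0\}$ that joins vertices of opposite signs has weight $\frac12$ on each side.

(3) An edge on $R\times\{0\}$ that joins vertices of the same sign has its ends at $p_i$ and $p_j$, for some $i<j$. One side joins corners labeled $w_{i-1}$ and $w_j$, and has weight $1$. The other side joins corners labeled $w_{j-1}$ and $w_i$, and has weight $0$.

Rule (3) can be restated. Suppose two consecutive corners of a face have the same sign, and are labeled $w_a$ and then $w_b$ when read in the direction of $w$. Then $a\equiv b\pmod 2$. The side between them has weight $1$ if $b>a$, and weight $0$ otherwise. In the first case we call it an {\it ascent}.

Next we transfer some weight. Suppose all corners of a face are labeled $w_0$. Its sides lie alternately on $\wh F^-$ and on edges with both ends at $p_1$. Choose one edge of the second kind. Subtract $1$ from the weight of its other side, which joins two corners labeled $w_1$, and give this unit to the face as a {\it bonus}. Similarly, each face all of whose corners are labeled $w_n$ takes a bonus across one edge with both ends at $p_n$. The side that pays this bonus joins two corners labeled $w_{n-1}$.

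The {\it weight of a face} is the sum of the weights of its sides, plus its bonus if it has one. Suppose $\Gamma$ has $V$ vertices and $E$ edges. Exactly $V$ edges lie on $\wh F^-\cup\wh F^+$, and they contribute $0$. Every other edge contributes $1$. Hence
\begin{equation}\label{eq_total}
\text{the weights of all faces add up to }E-V.
\end{equation}

\begin{lem}\label{lem_weights}
Every face has non-negative weight, and every inner face has weight at least $1$.
\end{lem}

\begin{proof}
In a face lying in $C$, the signs of the corners alternate. So it has at least two sides, each of weight $\frac12$. From now on, consider a face in one of the other two chambers.

{\bf Case 1.} Suppose all corners have the same sign. Then no corner is labeled $w_0$ or $w_n$, and the weight is the number of ascents. This is at least $1$ unless all corners have the same label. For an inner face, that possibility is excluded by Lemma \ref{lem_no_constant}.

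{\bf Case 2.} Suppose both signs occur. Call a side a {\it turn} if it joins corners of opposite signs. In the direction of $w$, the two corners at a turn either both begin there or both end there. We call the turn {\it initial} or {\it final} accordingly. There are $2k$ turns, for some $k\geq1$, and the two kinds alternate. They divide the corners into $2k$ {\it runs}, each leading from an initial turn to a final turn.

Call a turn {\it marked} if it lies on $\wh F^\pm$ or has paid a bonus. Marked turns have weight $-\frac12$, and the other turns have weight $\frac12$. Suppose there are $s$ marked turns and $d$ ascents. Then the weight of the face, without its bonus, is the integer
$$k-s+d.$$

The corners at a marked initial turn have the smallest index that occurs in the chamber, which is $0$ or $1$. The corners at a marked final turn have the largest index, which is $n-1$ or $n$. These two indices are different, since $n\geq3$. Hence every run between two marked turns contains an ascent.

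If all turns are marked, then $d\geq2k$, and $k-s+d\geq k\geq1$. Otherwise, the marked turns form $t$ maximal strings of consecutive turns, with $0\leq t\leq k$. Then $d\geq s-t$, and so
$$k-s+d\geq k-t\geq0.$$

Suppose $k-s+d=0$. Then $t=k$, so the marked turns are exactly the initial ones or exactly the final ones, and $d=0$. Every run then has non-increasing indices, and either begins with the smallest index or ends with the largest. So all corners of the face have the same label, which is one of $w_0$, $w_1$, $w_{n-1}$ and $w_n$. If it is $w_0$ or $w_n$, the bonus raises the weight to $1$. If it is $w_1$ or $w_{n-1}$, the face is not inner, by Lemma \ref{lem_no_constant}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_pi2}]
Suppose the group is non-zero, and let $\Phi$ be the number of faces of the graph $\Gamma$ constructed above. By (\ref{eq_total}) and Lemma \ref{lem_weights}, we have $E-V\geq\Phi-1$. But $\Gamma$ is a connected graph in $S^2$, so $E-V=\Phi-2$. This is a contradiction.
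\end{proof}

\section{The zero surgery}\label{sec_zero}
\subsection{Splitting a deficient block}
In this subsection we assume the hypotheses of Theorem \ref{thm_main}. Let $M_0$ be the block obtained by cutting $X$ along $F$. By hypothesis (2), every incompressible Seifert surface in $M_0$ caps off to an incompressible surface. So the results of Subsection \ref{subsec_middle} and Section \ref{sec_cell} apply to every deficient block contained in $M_0$.

\begin{lem}\label{lem_n_one}
Every deficient block $M\subset M_0$ has crossing number $n=1$.
\end{lem}

\begin{proof}
Let $P=Y_0\cup_{K^*}D^2$. Its fundamental group is obtained from $\pi_1(X)$ by killing both the longitude and the meridian, so it is $\pi_1(Y)/\ncl{K}$. Since $K^*$ has infinite order in $H_1(Y_0)$, we have $H_2(P;\Q)\cong H_2(Y_0;\Q)\cong\Q$. If $n\geq3$, then $\pi_2(P)=0$ by Proposition \ref{prop_pi2}. Hopf's exact sequence then gives $H_2(\pi_1(P);\Q)\cong\Q$, which contradicts (\ref{eq_H2}).
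\end{proof}

\begin{prop}\label{prop_split}
Suppose $M\subset M_0$ is a deficient block. Then there is an incompressible Seifert surface $F'\subset M$ that cuts $M$ into two blocks, such that the following is true.

(1) The surface $F'$ is parallel in $M$ to neither $F^-$ nor $F^+$.

(2) One of the two blocks is deficient.
\end{prop}

\begin{proof}
Let $W$ be the filling of $M$, and let $\psi:W\to\mathcal W$ be a homotopy inverse of the collapsing map that is the identity on $\partial W$. Write the $2$-handle $W\setminus M$ as $D^2\times[0,1]$. By Lemma \ref{lem_n_one}, we can homotope $\psi$, keeping $\partial W$ away from $R\times\{0\}$, so that it is constant on each disk $D^2\times\{t\}$ and so that the resulting path crosses $R\times\{0\}$ exactly once.

Make $\psi|_M$ transverse to $R\times\{0\}$. The preimage is a properly embedded surface whose boundary is a single core curve of $\gamma$. Its component with boundary is a Seifert surface, and the image of its fundamental group in $\pi_1(W)$ is conjugate into $H$. This property is preserved if we compress the surface in $M$ and discard closed components. So we obtain a Seifert surface $F'\subset M$ with the same property that is incompressible in $M$, and hence in $X$. By Lemma \ref{lem_separate}, it cuts $M$ into two blocks.

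To prove (1), suppose $F'$ is parallel to $F^-$. Then $\pi_1(\wh F^-)$ is conjugate into both factors of
$$\pi_1(W)=\pi_1(W_-)*_{\pi_1(\Sigma_-)}\pi_1(R\cup W_+),$$
and hence into $\pi_1(\Sigma_-)$. Since $W$ is aspherical, the inclusion of $\wh F^-$ is homotopic to a $\pi_1$-injective map to $\Sigma_-$, and therefore to a covering of $\Sigma_-$. Both surfaces have intersection number $\pm1$ with $K^*$, so the covering has degree one. This is impossible, because $\Sigma_-$ has genus less than $g$ and $\wh F^-$ has genus at least $g$. The argument for $F^+$ is the same.

To prove (2), note that $\wh F'$ is incompressible by hypothesis (2) of Theorem \ref{thm_main}. Its fundamental group is conjugate into $H$, so it is homotopic into $R$. Let $\Sigma$ be a parallel copy of $\Sigma_-$ in the interior of $W_-$. By Theorem \ref{thm_disjoint}, we can isotope $\Sigma$ in $W$ to be disjoint from $\wh F'$. It then lies in the filling of one of the two blocks, and it is a cross-section there by Lemma \ref{lem_separate}. Its genus is less than $g$, so that block is deficient.
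\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose $Y_0$ contains a closed connected non-separating surface of genus less than $g=g(K)$. By Lemma \ref{lem_first_block}, the block $M_0$ is deficient. Applying Proposition \ref{prop_split} repeatedly, we obtain an infinite sequence of deficient blocks
$$M_0\supset M_1\supset M_2\supset\cdots.$$
The closure of each $M_i\setminus M_{i+1}$ is a block that is not a product region between its two Seifert surfaces. These Seifert surfaces are pairwise disjoint and incompressible. They are also boundary-incompressible, since $X$ is irreducible with torus boundary and none of them is an annulus. This contradicts Theorem \ref{thm_haken}.
\end{proof}

\subsection{What remains of the conjecture}\label{subsec_remains}
By Jaco's handle addition lemma \cite{Ja2}, an incompressible Seifert surface can compress in $Y_0$ only if the exterior of the surface has incompressible boundary. So hypothesis (2) of Theorem \ref{thm_main} only has to be checked for such totally knotted surfaces. It is not automatic that they stay incompressible. Ozawa and Tsutsumi \cite{OT} found incompressible Seifert surfaces in $S^3$ with accidental peripheral loops, and such a loop bounds a compressing disk in the zero surgery.

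\begin{rem}
The hypotheses (1) and (2) cannot both be dropped from Theorem \ref{thm_main}. Suppose $Y\neq S^3$ bounds a Mazur manifold \cite{Ma}, and $K\subset Y$ is the belt circle of the $2$-handle. Then $K$ normally generates $\pi_1(Y)$, so (\ref{eq_H2}) holds. The knot $K$ is non-trivial, and yet $Y_0=S^1\times S^2$. Thus a proof of Conjecture \ref{conj_G} has to use more about a null-homotopic knot than (\ref{eq_H2}).
\end{rem}

In view of Corollary \ref{cor_null}, an answer to the following question would go a long way toward (G1).

\begin{quest}
Suppose $K$ is null-homotopic, and an incompressible Seifert surface of $K$ compresses in $Y_0$ to a surface having a non-separating component of genus $h$. Must $K$ bound a Seifert surface of genus at most $h$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{ACS} I. Agol, M. Culler and P. B. Shalen. Singular surfaces, mod 2 homology, and hyperbolic volume, I. {\it Trans. Amer. Math. Soc.} 362, 2010.
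\bibitem{Ba} G. Baumslag. On generalised free products. {\it Math. Z.} 78, 1962.
\bibitem{Ch} L. Chen. The Kervaire conjecture and the minimal complexity of surfaces. arXiv:2302.09811.
\bibitem{FR} R. Fenn and C. Rourke. Klyachko's methods and the solution of equations over torsion-free groups. {\it Enseign. Math.} 42, 1996.
\bibitem{FoR} M. Forester and C. Rourke. Diagrams and the second homotopy group. {\it Comm. Anal. Geom.} 13, 2005.
\bibitem{FHS} M. Freedman, J. Hass and P. Scott. Least area incompressible surfaces in 3-manifolds. {\it Invent. Math.} 71, 1983.
\bibitem{Ga1} D. Gabai. Foliations and the topology of 3-manifolds. {\it J. Differential Geom.} 18, 1983.
\bibitem{Ga3} D. Gabai. Foliations and the topology of 3-manifolds, III. {\it J. Differential Geom.} 26, 1987.
\bibitem{Gr} K. W. Gruenberg. Residual properties of infinite soluble groups. {\it Proc. London Math. Soc.} 7, 1957.
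\bibitem{HL} J. Hom and T. Lidman. Dehn surgery and nonseparating two-spheres. {\it Open Book Series} 5, 2022.
\bibitem{Ja1} W. Jaco. {\it Lectures on three-manifold topology.} CBMS Regional Conference Series 43, 1980.
\bibitem{Ja2} W. Jaco. Adding a 2-handle to a 3-manifold: an application to Property R. {\it Proc. Amer. Math. Soc.} 92, 1984.
\bibitem{Ka} O. Kakimizu. Finding disjoint incompressible spanning surfaces for a link. {\it Hiroshima Math. J.} 22, 1992.
\bibitem{Ki} R. Kirby, editor. Problems in low-dimensional topology. In {\it Geometric topology (Athens, GA, 1993)}, 1997.
\bibitem{Kl} A. A. Klyachko. A funny property of sphere and equations over groups. {\it Comm. Algebra} 21, 1993.
\bibitem{La} M. Lackenby. Dehn surgery on knots in 3-manifolds. {\it J. Amer. Math. Soc.} 10, 1997.
\bibitem{Ma} B. Mazur. A note on some contractible 4-manifolds. {\it Ann. of Math.} 73, 1961.
\bibitem{MSY} W. Meeks, L. Simon and S.-T. Yau. Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature. {\it Ann. of Math.} 116, 1982.
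\bibitem{Ni1} Y. Ni. Dehn surgeries that yield fibred 3-manifolds. {\it Math. Ann.} 344, 2009.
\bibitem{Ni2} Y. Ni. Nonseparating spheres and twisted Heegaard Floer homology. {\it Algebr. Geom. Topol.} 13, 2013.
\bibitem{Ni3} Y. Ni. Null-homotopic knots have Property R. {\it Math. Proc. Cambridge Philos. Soc.} 175, 2023.
\bibitem{Ni4} Y. Ni. Property G and the 4-genus. {\it Trans. Amer. Math. Soc. Ser. B} 11, 2024.
\bibitem{OT} M. Ozawa and Y. Tsutsumi. Totally knotted Seifert surfaces with accidental peripherals. {\it Proc. Amer. Math. Soc.} 131, 2003.
\bibitem{SW} P. B. Shalen and P. Wagreich. Growth rates, $\Z_p$-homology, and volumes of hyperbolic 3-manifolds. {\it Trans. Amer. Math. Soc.} 331, 1992.
\bibitem{St} J. Stallings. Homology and central series of groups. {\it J. Algebra} 2, 1965.
\bibitem{Wa} F. Waldhausen. On irreducible 3-manifolds which are sufficiently large. {\it Ann. of Math.} 87, 1968.
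\end{thebibliography}

\end{document}
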